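\documentclass[leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\swapnumbers
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theo}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemm}[equation]{Lemma}
\newtheorem{coro}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[equation]{Definition}
\newtheorem{exes}[equation]{Examples}

\newcommand\CC{\mathbf C}
\newcommand\RR{\mathbf R}
\newcommand\PP{\mathbf P}
\newcommand\HH{\mathcal H}
\newcommand\NN{\mathcal N}
\newcommand\TT{\mathcal T}
\newcommand\dR{\mathrm{dR}}
\newcommand\inv{^{-1}}
\newcommand\eps{\varepsilon}
\newcommand\hot{\mathbin{\widehat\otimes}}
\DeclareMathOperator\Div{div}

\begin{document}

\title[The diffeological de Rham problem]
{The Diffeological de Rham Problem for Algebraic Varieties}
\author{Claude}
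\date{Autonomous unpublished manuscript}

\begin{abstract}
A singular algebraic variety, real or complex, has a natural diffeology and hence a de Rham complex. We settle the question whether this complex computes the cohomology of the variety. It does in degrees $0$ and $1$, and the comparison map is always injective. But de Rham's theorem fails in every higher degree, and from degree $3$ on, a compact variety can have infinite-dimensional de Rham cohomology. For normal complex surfaces whose links are rational homology spheres, we compute the defect exactly. On the way we extend Joris' theorem from functions to differential forms.
\end{abstract}

\maketitle

\section*{Introduction}

Let $X$ be a subset of a manifold. Its \emph{plots} are the smooth maps from open sets of euclidean spaces that take values in $X$. Following Chen and Souriau \cite{Chen,Souriau}, a \emph{differential form} on $X$ assigns an ordinary form to each plot, compatibly with smooth changes of parameters. The definition makes sense on any diffeological space, and the \emph{de Rham problem} asks for which spaces the resulting cohomology $H^\bullet_\dR(X)$ is the usual real cohomology.

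The answer is known to be negative for irrational tori, whose topology is trivial \cite{IZ24}. It is positive for orbit spaces of compact groups \cite{Watts,KW}, and for finite-dimensional smooth CW complexes and parametrized stratifolds \cite{II,Kur20}; see also \cite{Kur21}. These spaces come with smooth cones or collars around their singularities. An algebraic variety is locally a cone too, but in general only topologically, and to our knowledge the problem has remained open for varieties. The classical counterexamples to the Poincar\'e lemma \cite{Reiffen,BH} do not decide it, since they concern forms that extend to the ambient space. Diffeological forms are more numerous, and we shall see that on a curve they supply all the missing primitives.

Our starting point is an argument of Barbieri, Watts and Ziegler \cite[\S8]{BWZ}, which has its origin in \cite[3.41]{Watts}. To obtain a global $2$-form on a singular symplectic quotient, they observe that a plot, however it may wander among the strata, stays locally in a single stratum on a dense open set; identities proved there extend by continuity. We develop this in two directions. Applied inside a perfect subset of the domain, it produces primitives. Combined with an estimate, it produces global forms that need not come from any ambient form.

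Part I contains the positive results. For every closed subanalytic set $X$, the comparison map $H^k(X,\RR)\to H^k_\dR(X)$ is injective, and it is bijective for $k\le1$ (Theorem \ref{low}). On a complex variety, an algebraic form on a resolution defines a diffeological form as soon as it pulls back to zero on the exceptional divisor (Theorem \ref{global}). For functions on the cuspidal cubic, this is Joris' theorem.

Part II shows that the bound $k\le1$ is sharp, and measures the failure beyond it:

$\bullet$ For each $n\ge2$, some compact real algebraic set of dimension $n$ carries a closed $n$-form which is not even locally exact, although all its periods vanish. For $n\ge3$, the classes of such forms span a space of infinite dimension (Theorem \ref{spheres}).

$\bullet$ On a normal complex surface whose links are rational homology spheres, each singular point adds $2\nu$ dimensions to $H^2_\dR$ and $\nu^2$ to $H^4_\dR$, and nothing else. Here $\nu$ is an analytic invariant introduced by Wahl (Theorem \ref{surfaces}). In particular, de Rham's theorem holds for surfaces with rational singularities.

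As an application, we find that it fails for the normal surface singularity $z^3=x^4+y^5+x^2y^3$, whose link is an integral homology sphere (Corollary \ref{example}). We do not obtain a formula for the defect of an arbitrary variety, nor of surfaces with other links.

\section*{Conventions and background}

Our reference for diffeology is \cite{IZ13}. Subsets of manifolds carry the subset diffeology and the subset topology. A \emph{form} on such a set is a diffeological form $\beta$, and its value on a plot $P$ is written $\beta(P)$ or $P^*\beta$. Complex varieties are reduced and quasi-projective, so that they are closed subanalytic subsets of real analytic manifolds. A \emph{stratification} is a locally finite partition into embedded submanifolds.

We use two facts from semialgebraic geometry. First, the members of a semialgebraic family of sets have a bounded number of connected components \cite[\S9.3]{BCR}. The second is \L ojasiewicz's inequality \cite[\S2.6]{BCR}. Let $\rho\ge0$ be a continuous semialgebraic function on a compact semialgebraic set, and let $\varphi,\psi$ be continuous semialgebraic functions on $\{\rho>0\}$ such that $\varphi$ vanishes wherever $\psi$ does. Then for some positive constants $C,L,L'$,
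\begin{equation}\label{Loj}
|\varphi|^L\rho^{L'}\le C|\psi|.
\end{equation}

Finally, here is the argument of \cite[\S8]{BWZ}, in the generality we need.

\begin{prop}\label{density}
\textup{(a)} If a topological space has a locally finite partition into locally closed subsets, then their interiors have dense union.

\textup{(b)} A form on a stratified set vanishes if its pull-back to each stratum does. In particular, it vanishes if its degree exceeds the dimension of every stratum.
\end{prop}

\begin{proof}
(a) A locally closed set with empty interior is nowhere dense, and a nonempty open set is not a finite union of nowhere dense sets. So any nonempty open set meeting only finitely many pieces contains an interior point of one of them.

(b) Apply (a) to the preimages of the strata under a plot $P$. On their interiors $P$ is a plot of a stratum. Hence the pull-back by $P$ vanishes on a dense set, and so everywhere.
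\end{proof}

\part{Primitives and global forms}

\section{The comparison map}

Let $X$ be a closed subanalytic subset of a real analytic manifold. The forms on open subsets of $X$ make up a complex of sheaves $\Omega_X^\bullet$, whose cohomology sheaves we denote by $\HH^k$. Ambient partitions of unity show that the $\Omega^k_X$ are fine. So the inclusion of the constant sheaf $\RR_X$ induces a \emph{comparison map}
\begin{equation}\label{comparison}
\iota:H^k(X,\RR)\to H^k_\dR(X).
\end{equation}

\begin{defi}
We say that \emph{de Rham's theorem holds for $X$} if $\iota$ is bijective in all degrees.
\end{defi}

For $k\ge1$, the classes in the image of $\iota$ are locally exact. The following is the counterpart of a theorem of Bloom and Herrera on ambient forms \cite{BH}.

\begin{prop}\label{split}
The map $\iota$ is injective, and $\HH^0=\RR_X$. If $X$ is a submanifold outside a finite set $\Sigma$, then
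\[
H^k_\dR(X)\cong H^k(X,\RR)\oplus\bigoplus_{x\in\Sigma}\HH^k_x\qquad(k\ge1).
\]
\end{prop}

\begin{proof}
Every closed subanalytic set is the image of a real analytic manifold by a proper analytic map \cite[Thm 0.1]{BM}. Apply this to $X$, and then to the successive coskeleta as in \cite[6.2.5]{Deligne}; these are closed analytic subsets of products of the manifolds already constructed. We get a simplicial analytic manifold $X_\bullet$, with maps $\pi_n:X_n\to X$, which is a proper hypercovering of $X$. By cohomological descent \cite[5.3.5]{Deligne} and the Poincar\'e lemma on each $X_n$, the total complex
\begin{equation}\label{total}
\TT^k=\bigoplus_{n+p=k}\pi_{n*}\Omega^p_{X_n}
\end{equation}
is a resolution of $\RR_X$. The two face maps $X_1\to X_0$ have the same composite with $\pi_0$, so $\pi_0^*$ is a morphism of complexes $\Omega_X^\bullet\to\TT^\bullet$. It is injective in degree $0$, whence $\HH^0=\RR_X$, and it induces a left inverse of $\iota$. Therefore the long exact sequence of $\RR_X\to\Omega_X^\bullet\to\Omega^\bullet_X/\RR_X$ splits. The cohomology sheaves of the last complex are the $\HH^k$ with $k\ge1$. Under the final hypothesis they are supported on $\Sigma$, which gives the formula.
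\end{proof}

\section{The Poincar\'e lemma for 1-forms}

\begin{theo}\label{low}
On a closed subanalytic set $X$ we have $\HH^1=0$. Hence \eqref{comparison} is injective for all $k$ and bijective for $k\le1$, and de Rham's theorem holds if $\dim X\le1$.
\end{theo}

\begin{proof}
The second sentence follows from the first, by \eqref{split} and (\ref{density}b). So let $\beta$ be a closed $1$-form near a point of $X$. As \eqref{total} is a resolution, $\pi_0^*\beta$ is a coboundary in $\TT^\bullet(O)$ for some smaller neighborhood $O$. That is, it is the differential of a smooth function on $\pi_0\inv(O)$ whose two pull-backs to $X_1$ agree. Since $X_1\to X_0\times_XX_0$ is onto and $\pi_0$ is proper and onto, this function is $h\circ\pi_0$ for a continuous $h:O\to\RR$.

Being proper and analytic, $\pi_0$ can be stratified so that each stratum of $X_0$ maps submersively to a stratum of $X$ \cite[I.1.7]{GM}. Then $\pi_0$ has smooth local sections over every stratum $S$ of $X$. Hence $h$ restricts on $S\cap O$ to a smooth primitive of $\beta$.

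We claim that for every plot $c:I\to O$, with $I$ an open interval, the continuous function
\[
\Delta(t)=h(c(t))-\int_{t_0}^tc^*\beta
\]
is constant. Let $K$ be the closed set of points of $I$ near which $\Delta$ is not constant, and suppose that $K\ne\varnothing$. By continuity, $K$ has no isolated point. Now apply (\ref{density}a) \emph{to the space $K$}. We obtain a stratum $S$ and an open interval $J$ meeting $K$, such that $c(J\cap K)\subset S$. After shrinking $J$, we may compose $c_{|J}$ with a smooth local retraction of the ambient manifold onto $S$, and get a plot $\tilde c:J\to S\cap O$.

The curves $c$ and $\tilde c$ agree on $J\cap K$. As this set has no isolated point, they have the same Taylor series at every $t\in J\cap K$. So the curve equal to $c$ on the left of $t$ and to $\tilde c$ on the right is again a plot of $O$. The pull-back of $\beta$ by this plot is continuous at $t$, whence
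\[
(c^*\beta)_t=(\tilde c^*\beta)_t=d(h\circ\tilde c)_t .
\]
Thus the smooth function $\tilde\Delta(t)=h(\tilde c(t))-\int_{t_0}^tc^*\beta$ satisfies $\tilde\Delta=\Delta$ and $\tilde\Delta'=0$ on $J\cap K$. Given $t\in J\cap K$ and $s\in J$, let $s'$ be the point of $K$ closest to $s$ in the closed segment from $t$ to $s$. Then $\Delta(s)=\Delta(s')$, so
\[
\Delta(s)-\Delta(t)=\tilde\Delta(s')-\tilde\Delta(t)=o(|s-t|).
\]
Hence $\Delta$ has derivative zero at each point of $J\cap K$. The same is true on $J\smallsetminus K$, so $\Delta$ is constant on $J$. This contradiction proves the claim.

If now $P$ is a plot of $O$ defined on a ball with center $u_0$, the claim gives $h(P(u))=h(P(u_0))+\int_{[u_0,u]}P^*\beta$. The right-hand side is a smooth primitive of the closed form $P^*\beta$. So $h$ is a $0$-form on $O$, and $dh=\beta$.
\end{proof}

\section{Forms from a resolution}\label{s:resolution}

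Let $X\subset\CC^N$ be an algebraic set of pure dimension, with ideal generated by $f=(f_1,\dots,f_a)$. Let $g=(g_1,\dots,g_b)$ be polynomials whose common zero set $\Sigma$ is a nowhere dense subset of $X$. Write $M\subset X\times\PP^{b-1}$ for the closure of the graph of $[g]$ over $X\smallsetminus\Sigma$, and $\pi:M\to X$ for the projection. We assume that
\begin{equation}\label{resolution}
\text{$M$ is smooth and $E=\pi\inv(\Sigma)$ has simple normal crossings.}
\end{equation}
By Hironaka's theorem \cite{Hironaka}, such a $g$ exists with $\Sigma$ the singular locus of $X$. We identify $M\smallsetminus E$ with $X\smallsetminus\Sigma$.

\begin{theo}\label{global}
Let $\alpha$ be a regular algebraic $p$-form on $M$ whose pull-back to each component of $E$ vanishes. Then $X$ carries a unique complex-valued $p$-form $\alpha_X$ such that $\pi^*\alpha_X=\alpha$.
\end{theo}

\begin{exes}
(a) The hypothesis is automatic if $p=\dim X$.

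(b) Let $X$ be the image of $t\mapsto(t^2,t^3)$, and $\alpha=t$. The theorem then says that a complex function is smooth if its square and cube are. This is Joris' theorem \cite{Joris,DKP}.
\end{exes}

Such forms are known to pull back under \emph{algebraic} maps \cite{HJ}. The difficulty with a plot $P$ is that it need not lift to $M$, and may meet $\Sigma$ to infinite order. Density dictates what $\alpha_X(P)$ must be, but unlike in \cite{BWZ}, there is no ambient form to tell us that it is smooth. We prove smoothness by an almost analytic extension and a $\bar\partial$-estimate, an idea borrowed from Thilliez's approach to Joris' theorem \cite{Thilliez}.

Put $\rho=\sum|g_j|^2$ and fix a closed ball $D\subset\CC^N$. The nearest point retraction $r$ onto $X\smallsetminus\Sigma$ is analytic and semialgebraic on some open semialgebraic neighborhood of that manifold \cite[\S8.9]{BCR}. On the complement of this neighborhood in $D$, the function $\rho$ vanishes wherever $f$ does. So by \eqref{Loj}, the neighborhood contains a set
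\begin{equation}\label{horn}
\NN=\{z\in D:\rho(z)>0,\ |f(z)|\le c_0\,\rho(z)^{L_0}\}\qquad(c_0>0).
\end{equation}
By \eqref{Loj} again, we have for $z\in\NN$ and $v$ in the unit ball of $\CC^N$
\begin{equation}\label{retraction}
\bigl(|r(z)-z|+|Dr(z)v-v|\bigr)^L\rho(z)^{L'}\le C\bigl(|f(z)|+|Df(z)v|\bigr),
\end{equation}
because the right-hand side vanishes only when $z\in X\smallsetminus\Sigma$ and $v\in T_zX$.

\begin{proof}[Proof of \eqref{global}]
Uniqueness follows from (\ref{density}b), since $\pi$ has local sections over the strata of a suitable stratification. We prove existence in four steps.

\emph{Step 1: ambient approximations.} For $k$ large, each $g_j^k\alpha$ is the restriction to $X\smallsetminus\Sigma$ of a polynomial $p$-form $\beta_j$. Choose a smooth function $\chi$ equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. For small $\delta>0$, define a smooth $(p,0)$-form on $\CC^N$ by
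\[
\alpha_\delta=\chi(\rho/\delta)\,\frac{\sum\bar g_j^k\beta_j}{\sum|g_j|^{2k}} .
\]
Let $\eta$ stand for either $\delta\,\partial\alpha_\delta/\partial\delta$ or $\bar\partial\alpha_\delta$. The forms $\alpha_\delta$ and $\eta$ vanish where $\rho\le\delta$, and their $C^1$ norms on a compact set are bounded by a fixed power of $1/\delta$. With $\chi_1(t)=t\chi'(t)$, the pull-back of $\eta$ to $X\smallsetminus\Sigma$ is
\begin{equation}\label{eta}
-\chi_1(\rho/\delta)\,\alpha,\qquad\text{resp.}\qquad
\chi_1(\rho/\delta)\,\bar\partial\log\rho\wedge\alpha .
\end{equation}

Fix a plot $P:U\to X$, with $U$ open in $\RR^m$, and a closed ball $B\subset U$. Choose $D$ with $P(B)$ in its interior. By Borel's lemma with parameters, $P$ extends near $B$ to a smooth map $\tilde P$ from an open set of $\CC^m$ to $\CC^N$, whose Taylor series at each real point is the complexified Taylor series of $P$. In particular $\bar\partial\tilde P$ is flat at real points.

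\emph{Step 2: an estimate.} We claim that there is $c>0$ such that for every $K\ge1$, putting $\eps=\delta^{1/K}$, we have
\begin{equation}\label{estimate}
\int_{\{w\in\CC^m:\,|w-u|<\eps\}}|\tilde P^*\eta|=O(\delta^c)\qquad(\delta\to0),
\end{equation}
uniformly in $u\in B$. Here the norm and measure are euclidean. The implied constant may depend on $K$, but $c$ does not.

Let $T$ be the holomorphic Taylor polynomial of degree $n$ of $\tilde P$ at $u$, where $n$ is large in terms of $K$. On the ball $|w-u|<\eps$, both $\tilde P-T$ and $f\circ T$ are $O(\eps^n)$ in $C^1$ norm. So within this ball, $\tilde P^*\eta$ vanishes outside the open set $V$ where $\rho\circ T>\delta/2$. Moreover $T(V)\subset\NN$, so that
\[
Q=r\circ T:V\to X\smallsetminus\Sigma
\]
is defined. By \eqref{retraction}, we can make $Q-\tilde P$ smaller in $C^1(V)$ than any prescribed power of $\delta$ by increasing $n$. We fix $n$ so that $Q^*\eta-\tilde P^*\eta=O(\delta)$ on $V$. It remains to bound $\int_V|Q^*\eta|$.

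The values of $Q$ lie in a fixed compact subset of $M$. Cover it by finitely many semialgebraic coordinate polydiscs $\{|\zeta_i|<1\}$, each relatively compact in a larger one, in which $E=\{\zeta_1\cdots\zeta_s=0\}$. Since $g\circ\pi$ generates an invertible ideal, $\rho\circ\pi$ is the product of a positive smooth function and $\prod_{i\le s}|\zeta_i|^{2m_i}$, with all $m_i\ge1$. Let $\mu$ be the largest $m_i$ that occurs. On the support of \eqref{eta} we have $\delta\le\rho\le2\delta$. For small $\delta$, this forces $s\ge1$ and
\[
|\zeta_1\cdots\zeta_s|=O(\delta^{1/(2\mu)}),\qquad
\log|\zeta_i|=O(|\log\delta|)\quad(i\le s).
\]
Let $\tau_1,\tau_2,\dots$ denote the real coordinates $\log|\zeta_i|$, $\arg\zeta_i$ for $i\le s$, and $\operatorname{Re}\zeta_i$, $\operatorname{Im}\zeta_i$ for $i>s$. The hypothesis on $\alpha$ says that its coefficient of $d\zeta_I$ is divisible by each $\zeta_i$ with $i\le s$, $i\notin I$. So $\alpha/(\zeta_1\cdots\zeta_s)$ has bounded coefficients in the basis $d\tau_J$, and so does $\bar\partial\log\rho$. Therefore \eqref{eta} has coefficients $O(\delta^{1/(2\mu)})$ in that basis.

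Let $q$ be the degree of $\eta$. A coefficient of $Q^*d\tau_J$ is the Jacobian of $\tau_J\circ Q$ along a family of parallel real $q$-planes. By the area formula, the integral of its absolute value over the relevant part of one plane is at most $O(|\log\delta|^q)$ times the largest number of isolated points in a fiber of $\tau_J\circ Q$ on that plane. These fibers belong to one semialgebraic family. Its parameters are the coefficients of $T$, the data $u,\eps,\delta$, the plane, and the prescribed values of $|\zeta_i|$, $\zeta_i/|\zeta_i|$, $\operatorname{Re}\zeta_i$ or $\operatorname{Im}\zeta_i$. So that number is bounded independently of $u$ and $\delta$. Integrating over the planes, we obtain
\[
\int_V|Q^*\eta|=O\bigl(\delta^{1/(2\mu)}|\log\delta|^q\bigr),
\]
a bound which is immediate if $q=0$. This proves \eqref{estimate} with $c=1/(3\mu)$.

\emph{Step 3: smoothness.} Fix a multi-index $I$ of length $p$, and let $a_\delta$ be the coefficient of $dw_I$ in $\tilde P^*\alpha_\delta$. By the chain rule, $\partial a_\delta/\partial\bar w_j$ differs from the coefficient of $d\bar w_j\wedge dw_I$ in $\tilde P^*\bar\partial\alpha_\delta$ only by terms containing $\bar\partial\tilde P$, its conjugate, or its first derivatives. On $|w-u|<\eps$, these terms are smaller than every power of $\delta$. So by \eqref{estimate}, both $\delta\,\partial a_\delta/\partial\delta$ and $\partial a_\delta/\partial\bar w_j$ have $L^1$ norm $O(\delta^c)$ on this ball.

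Let $\kappa$ be a smooth radial function of integral $1$, supported in the unit ball of $\CC^m$, and put $\kappa_\eps(w)=\eps^{-2m}\kappa(w/\eps)$. Radial symmetry gives
\[
\eps\,\frac{\partial\kappa_\eps}{\partial\eps}=-2\sum_j\frac{\partial(\bar w_j\kappa_\eps)}{\partial\bar w_j}.
\]
Hence the restriction $b_\delta$ of $a_\delta*\kappa_\eps$ to $B$, where still $\eps=\delta^{1/K}$, satisfies
\[
\delta\frac{\partial b_\delta}{\partial\delta}
=\Bigl(\delta\frac{\partial a_\delta}{\partial\delta}\Bigr)*\kappa_\eps
-\frac2K\sum_j\frac{\partial a_\delta}{\partial\bar w_j}*(\bar w_j\kappa_\eps).
\]
Letting derivatives fall on the kernels, we see that this is $O(\delta^{c-(2m+l)/K})$ in $C^l(B)$. So if $K>(2m+l)/c$, then $b_\delta$ converges in $C^l(B)$ as $\delta\to0$.

If $P(u)\notin\Sigma$, then $a_\delta$ is eventually independent of $\delta$ near $u$, and the limit at $u$ is the coefficient of $du_I$ in $P^*\alpha$. If $g\circ P$ is flat at $u$, so is $g\circ\tilde P$. Then $a_\delta$ eventually vanishes on $|w-u|<\eps$, and the limit at $u$ is $0$. Points of these two kinds are dense, by (\ref{density}a) applied to $P\inv(\Sigma)$ and its complement. So the limit is independent of all choices, including $K$, and is therefore $C^\infty$. We have obtained a smooth form $\alpha_X(P)$ on $U$ such that
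\begin{equation}\label{values}
\alpha_X(P)=
\begin{cases}
P^*\alpha&\text{where }g\circ P\ne0,\\
0&\text{where $g\circ P$ is flat.}
\end{cases}
\end{equation}

\emph{Step 4: compatibility.} Given a smooth map $G:U'\to U$, we must show that $G^*\alpha_X(P)=\alpha_X(P\circ G)$. Let $k(v)\in\{0,1,\dots,\infty\}$ be the order of vanishing of $g\circ P$ at $G(v)$. In any nonempty open set, the points where $k$ is least form an open subset. So $k$ is locally constant on a dense open set, and by continuity we may assume it constant. If $k$ is $0$ or $\infty$, the equality follows from \eqref{values}.

Otherwise $P\circ G$ takes values in $\Sigma$, so $\alpha_X(P\circ G)=0$. Given $v_0$, choose $e\in\RR^m$ along which the $k$th derivative of $g\circ P$ at $G(v_0)$ is nonzero, and put $G'(v,s)=G(v)+se$. Near $(v_0,0)$ we have $g\circ P\circ G'=s^kh$ with $h$ smooth and nowhere zero. Then $R=(P\circ G',[h])$ is a smooth map into $M$. By \eqref{values} we have $G'^*\alpha_X(P)=R^*\alpha$ where $s\ne0$, hence everywhere. But $R(\,\cdot\,,0)$ takes values in $E$, on which $\alpha$ vanishes by (\ref{density}b). Restricting to $s=0$ gives $G^*\alpha_X(P)=0$, as required.

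So $\alpha_X$ is a form on $X$, and $\pi^*\alpha_X=\alpha$ because this holds off $E$.
\end{proof}

\part{The defect}

Earlier work on de Rham's theorem for singular varieties follows two lines.

(a) \emph{Smooth forms.} Restrictions of ambient forms can have too much cohomology \cite{BH}. One recovers the right answer by retaining their whole Taylor series along $X$ \cite{BP}, or by allowing bounded forms that are smooth only on strata \cite{SV}.

(b) \emph{Holomorphic forms.} Reiffen \cite{Reiffen} found plane curves on which the Poincar\'e lemma fails for K\"ahler differentials. For forms on a resolution, the failure on a normal surface is measured by one of the invariants in Wahl's study of quasi-homogeneity \cite{Wahl}. Reflexive forms are treated in \cite{Jorder}.

Diffeological forms belong to (a) by definition. Yet the answer we find on normal surfaces is governed by (b), because smoothness on all plots forces their Taylor coefficients along rational exceptional curves to be algebraic. All our examples are built from a variant of Reiffen's curve,
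\begin{equation}\label{phi}
\phi(x,y)=x^4+y^5+x^2y^3 .
\end{equation}

\section{When $X$ is a union of two spheres}

This section does not depend on \S\ref{s:resolution}. Let $n\ge2$, and write $x,y,t_1,\dots,t_{n-2}$ for the first $n$ coordinates on $\RR^{n+1}$. They form a chart on the open upper hemisphere of $S^n$. Put
\[
F=\phi(x,y)\prod_{i=1}^{n-2}(x-t_iy),\qquad
Y_n=\{(p,z)\in S^n\times\RR:z^2=F(p)^2\}.
\]
This compact algebraic set is the union of the images of the two embeddings $\sigma_\pm(p)=(p,\pm F(p))$ of $S^n$. By \emph{periods} of a closed form, we mean its integrals over cycles whose simplices, or cubes, are restrictions of plots.

\begin{theo}\label{spheres}
There is a closed $n$-form on $Y_n$ which has zero periods but is not locally exact. If $n\ge3$, the classes with zero periods form an infinite-dimensional subspace of $H^n_\dR(Y_n)$.
\end{theo}

Thus \eqref{comparison} is not onto, and the integration map from $H^n_\dR$ to smooth singular cohomology is not one-to-one. The proof uses the following expression of the well-known fact that $\phi$ is not quasi-homogeneous.

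\begin{lemm}\label{rigid}
Let $\xi=a\,\partial_x+b\,\partial_y$.

\textup{(a)} If $a,b,\lambda$ are formal power series and $\xi\phi=\lambda\phi$, then $\lambda(0)=0$, and $a,b$ have no terms of degree $\le1$.

\textup{(b)} If $\xi$ is a smooth vector field near $0\in\RR^2$ and $\xi\phi$ vanishes on $\{\phi=0\}$, then the $1$-jet of $\xi$ at $0$ vanishes.
\end{lemm}

\begin{proof}
(a) The equation reads $a(4x^3+2xy^3)+b(5y^4+3x^2y^2)=\lambda\phi$. Write $a_{ij},b_{ij}$ for the coefficients of $x^iy^j$. The monomials $x^3$, $y^4$, $x^3y$, $xy^4$ give in turn $a_{00}=b_{00}=a_{01}=b_{10}=0$. The monomials $x^4$, $y^5$, $x^2y^3$ give
\[
4a_{10}=5b_{01}=2a_{10}+3b_{01}=\lambda(0).
\]
As $\frac24+\frac35\ne1$, all these numbers vanish.

(b) For the weights $(5,4)$, the initial form $x^4+y^5$ of $\phi$ is irreducible. So $\phi$ is irreducible in $\RR[[x,y]]$. It vanishes on the real arc $(s^5v(s),-s^4)$, where $v$ is the analytic solution of $v^4-s^2v^2=1$ with $v(0)=1$. The kernel of the resulting map $\RR[[x,y]]\to\RR[[s]]$ is a nonmaximal prime ideal containing $\phi$, so it equals $(\phi)$. It contains the Taylor series of $\xi\phi$, and (a) applies.
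\end{proof}

\begin{proof}[Proof of \eqref{spheres}]
We first attach to each ordinary $n$-form $\omega$ on $S^n$ a form $\omega^+$ on $Y_n$ such that
\begin{equation}\label{sheets}
\sigma_+^*\omega^+=\omega,\qquad\sigma_-^*\omega^+=0 .
\end{equation}
Let $P=(p,z):U\to Y_n$ be a plot, and let $U_\pm$ be the open set where $e_\pm=z\pm F\circ p$ is not flat. We have $e_+e_-=0$, and $e_+$ is nonzero on a dense subset of $U_+$. So $e_-$ vanishes on $U_+$, and $U_+\cap U_-=\varnothing$. At a boundary point of $U_+$, both $e_\pm$ are therefore flat, and so is $F\circ p$.

Now $p^*\omega$ is flat wherever $F\circ p$ is. Indeed, at such a point the Taylor series of the components of $p$ satisfy both $F=0$ and the equation of the sphere. So they generate a field of transcendence degree less than $n$, and the wedge product of any $n$ of their differentials is zero. It follows that
\[
\omega^+(P)=\begin{cases}p^*\omega&\text{on }U_+,\\0&\text{elsewhere}\end{cases}
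\]
is a smooth form on $U$. For a smooth map $G$ into $U$, the forms $G^*\omega^+(P)$ and $\omega^+(P\circ G)$ agree where $F\circ p\circ G\ne0$. On the interior of the remaining set, $(p\circ G)^*\omega$ is zero, and hence so are both. By density they agree everywhere. So $\omega^+$ is a form. It satisfies \eqref{sheets}, and it is closed by (\ref{density}b).

Next, let $\Lambda$ be the set $\{x=y=0\}$ in the open upper hemisphere. We claim:
\begin{equation}\label{obstruction}
\text{if $p_0\in\Lambda$ and $\omega^+$ is exact near $(p_0,0)$, then $\omega$ vanishes at $p_0$.}
\end{equation}
Suppose $\omega^+=d\beta$ there. The ordinary form $\gamma=\sigma_+^*\beta-\sigma_-^*\beta$ satisfies $d\gamma=\omega$. It pulls back to zero on every smooth hypersurface contained in $\{F=0\}$, since $\sigma_+=\sigma_-$ on that set. Write $\gamma$ as the interior product of the coordinate volume form with
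\[
\xi=a\,\partial_x+b\,\partial_y+\sum c_i\,\partial_{t_i}.
\]
Then $\xi$ is tangent to these hypersurfaces, and $\omega$ is $\Div\xi$ times the volume form. By (\ref{rigid}b), applied for each fixed $t$, the functions $a$ and $b$ vanish to second order along $\Lambda$. Tangency to $\{x=t_iy\}$ means that $yc_i=a-t_ib$ on that hypersurface. Dividing by $y$ and letting $y\to0$, we get $c_i=0$ on $\Lambda$, and hence $\partial c_i/\partial t_i=0$ on $\Lambda$. So $\Div\xi$ vanishes at $p_0$, which proves \eqref{obstruction}.

It remains to control the periods. Let $\Gamma$ be an $n$-cycle, and let $W$ run over the finitely many components of $\{F\ne0\}$ in $S^n$. If $\omega$ has compact support in $W$ and integral zero, it has a primitive with compact support in $W$, and then $\omega^+$ is exact. So there are constants $n_W$ such that
\begin{equation}\label{periods}
\int_\Gamma\omega^+=\sum_Wn_W\int_W\omega
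\end{equation}
whenever $\omega$ is supported in $\{F\ne0\}$. A smooth function is flat at almost all of its zeros, so for any plot, $F\circ p\ne0$ almost everywhere on $U_+$. Multiplying $\omega$ by cutoff functions that increase to the indicator function of $\{F\ne0\}$, we deduce by dominated convergence that \eqref{periods} holds for all $\omega$.

Any $\omega$ can be modified inside the sets $W$ so that all $\int_W\omega$ vanish, and this does not change its values at points of $\Lambda$. So these values can be prescribed to be any compactly supported smooth function on $\Lambda$, with $\omega^+$ having zero periods. Since $\dim\Lambda=n-2$, both assertions follow from \eqref{obstruction}.
\end{proof}

\section{When $X$ is a normal surface}

Let $x$ be a singular point of a normal complex surface $X$. For local purposes we replace $X$ by an affine neighborhood in $\CC^N$ whose only singular point is $x=0$, and we take $\pi:M\to X$ as in \eqref{resolution}, with $\Sigma=\{0\}$. The curve $E$ is connected, and its components have negative self-intersection. The link of $x$ is a rational homology sphere if and only if $E$ is a tree of rational curves \cite{Mumford}.

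In this section, $\Omega^p$ without subscript is the sheaf of holomorphic $p$-forms on $M$. Let $A^p$ be the space of germs of such forms along $E$, and put
\[
\nu(x)=\dim_\CC A^2/dA^1 .
\]
This does not depend on the resolution. For the links considered here, it is the invariant denoted $\alpha$ in \cite{Wahl}.

\begin{theo}\label{surfaces}
Let $X$ be a normal complex surface whose links are rational homology spheres. Then, with sums taken over the singular points,
\[
\dim H^k_\dR(X)-\dim H^k(X,\RR)=
\begin{cases}
2\sum\nu(x)&\text{if }k=2,\\
\sum\nu(x)^2&\text{if }k=4,\\
0&\text{otherwise.}
\end{cases}
\]
So de Rham's theorem holds for $X$ if and only if all $\nu(x)$ vanish. This is the case if $X$ has rational singularities.
\end{theo}

We prepare the proof with three lemmas, in which $E$ is a tree of rational curves. They involve linearly compact vector spaces, that is, duals of discrete ones. By duality, a continuous injection between such spaces is a closed embedding, the completed tensor product $\hot$ is exact, and the K\"unneth formula holds. Write $V^\sharp=V\hot\overline V$. For closed subspaces $V_1,V_2$ of $V$ we have
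\begin{equation}\label{intersection}
V_1^\sharp\cap V_2^\sharp=(V_1\cap V_2)^\sharp ,
\end{equation}
since both sides consist of the sesquilinear forms on the predual of $V$ that kill the annihilators of $V_1$ and $V_2$ in each argument.

Let $\hat A_q$ be the complex of formal holomorphic forms at a point $q\in M$. The Taylor series at $q$ of a smooth complex-valued form is then an element of $\hat A_q^\sharp$. For a connected union $C$ of components of $E$, with ideal $I_C$, put
\[
\hat A_C=\varprojlim\Gamma(M,\Omega^\bullet/I_C^n\Omega^\bullet).
\]
If $C$ and $C'$ meet in a single point $q$, then $I_C^n\cap I_{C'}^n=I_{C\cup C'}^n$, and the ideals $I_C^n+I_{C'}^n$ are cofinal with the powers of the ideal of $q$. Hence
\begin{equation}\label{gluing}
\hat A_{C\cup C'}=\hat A_C\times_{\hat A_q}\hat A_{C'} .
\end{equation}
For $q\in C$, the expansion map $\hat A_C\to\hat A_q$ is injective. When $C$ is irreducible, this holds because the leading term of a nonzero element is a nonzero holomorphic section of a vector bundle on $C$. The general case follows by \eqref{gluing}.

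The first lemma is standard; compare \cite{Wahl}.

\begin{lemm}\label{formal}
The cohomology of $\hat A_E$ has dimensions $1,0,\nu(x)$ in degrees $0,1,2$. Moreover $\nu(x)$ is at most the geometric genus $\dim(R^1\pi_*\mathcal O_M)_x$.
\end{lemm}

\begin{proof}
Let $Z$ be an effective divisor with support $E$. The subcomplex $\Omega^\bullet(\log E)(-Z)$ of $\Omega^\bullet$ is exact at each point of $E$. Indeed, if $\zeta_1=0$ is a branch of $E$, then interior product with $\zeta_1\partial/\partial\zeta_1$ preserves the subcomplex, and the Lie derivative along this field is invertible on it, all weights being positive.

Take for $Z$ the divisor of $g\circ\pi$, so that $-Z$ is relatively ample. Let $A_n^\bullet\subset A^\bullet$ consist of the germs along $E$ of sections of $\Omega^\bullet(\log E)(-nZ)$. For large $n$ these sheaves have no higher direct images, by Serre vanishing \cite[III.8.8]{Hartshorne} and GAGA. So $A_n^\bullet$ is exact, and $A^\bullet/A_n^\bullet$ is the finite-dimensional space of sections of the quotient sheaves. Hence $\hat A_E=\varprojlim A^\bullet/A^\bullet_n$ has the same cohomology as $A^\bullet$. As $E$ has a basis of connected, simply connected neighborhoods, $H^0(A^\bullet)=\CC$ and $H^1(A^\bullet)=0$.

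Taking $Z=E$ instead, we get along $E$ the exact sequence
\[
0\to\mathcal O_M(-E)\to\Omega^1(\log E)(-E)\to\Omega^2\to0 .
\]
So $\nu(x)\le\dim(R^1\pi_*\mathcal O_M(-E))_x$. This last space injects into $(R^1\pi_*\mathcal O_M)_x$, because holomorphic functions on $E$ are constant.
\end{proof}

\begin{lemm}\label{Taylor}
For each germ $\beta$ of a complex-valued form on $X$ at $x$, there is a unique $\hat\beta\in\hat A_E^\sharp$ whose image in $\hat A_q^\sharp$ is the Taylor series of $\pi^*\beta$, for every $q\in E$.
\end{lemm}

\begin{proof}
Uniqueness follows from the injectivity of expansion maps. By \eqref{intersection} and \eqref{gluing}, if elements with the required expansions exist along $C$ and $C'$, and these meet in one point, then one exists along $C\cup C'$. Since $E$ is a tree, it suffices to treat a single component $C\cong\PP^1$, say with $C\cdot C=-n$.

By Grauert's theorem \cite{Grauert}, a neighborhood of such a curve is isomorphic to a neighborhood of the zero section in $\mathcal O(-n)$. Let $\ell:\mathcal O(-1)\to\mathcal O(-n)$ be the fiberwise $n$th power, and $\sigma:\mathcal O(-1)\to\CC^2$ the blow-down. In standard charts,
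\[
\ell(s,\theta)=(s^n,\theta),\qquad\sigma(s,\theta)=(s,s\theta).
\]
Since $\pi\circ\ell$ is constant on the zero section, it equals $P\circ\sigma$ for a holomorphic germ $P:(\CC^2,0)\to X$. This $P$ is a plot, so $P^*\beta$ is smooth. Its Taylor series $\gamma$ lies in $V^\sharp$, where $V$ is the space of formal holomorphic forms at $0\in\CC^2$. If $T_q$ denotes the Taylor series of $\pi^*\beta$ at $q\in C$, then at the point of $\mathcal O(-1)$ over $q$ we have
\begin{equation}\label{two_pullbacks}
\sigma^*\gamma=\ell^*T_q .
\end{equation}
The formulas for $\sigma$ and $\ell$ show that both pull-backs are injective on formal forms.

Let $G$ be the group of $n$th roots of unity. The right-hand side of \eqref{two_pullbacks} is invariant when $G\times G$ multiplies the formal variables $s$ and $\bar s$ independently. So $\gamma$ is invariant under $G\times G$ too, which means that $\gamma\in(V^G)^\sharp$.

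A nonconstant monomial form in $V^G$ has degree $kn$ with $k\ge1$, differentials being counted. Its pull-back by $\sigma$ is $s^{kn}$ times a polynomial in $\theta$, $d\theta$ and $ds/s$. This is the pull-back by $\ell$ of a holomorphic form on $\mathcal O(-n)$ that vanishes to order at least $k-1$ along $C$. So there is a continuous linear map $j:V^G\to\hat A_C$ with $\ell^*j=\sigma^*$. By \eqref{two_pullbacks}, the element $(j\hot\bar\jmath)(\gamma)$ of $\hat A_C^\sharp$ has expansion $T_q$ at every $q\in C$.
\end{proof}

The exactness in the last lemma is an elementary case of \cite{BP}.

\begin{lemm}\label{flat}
The germs along $E$ of smooth forms on $M$ that are flat on $E$ make an exact complex. Each of them is the pull-back of a germ of smooth form on $\CC^N$ at $0$.
\end{lemm}

\begin{proof}
In normal crossing coordinates centered at any of its points, $E$ is a cone. So the radial homotopy operator preserves flatness on $E$, and the sheaves of flat forms restrict on $E$ to a bounded exact complex of fine sheaves. Its global sections therefore form an exact complex.

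Now let $\gamma$ be flat on $E$. With $r$ and $\NN$ as in \eqref{horn} and $\chi$ as in Step 1 of the proof of \eqref{global}, consider near $0$ the form
\[
\tilde\gamma=\Bigl(1-\chi\bigl(4|f|^2/(c_0\rho^{L_0})^2\bigr)\Bigr)\,(\pi\inv\circ r)^*\gamma ,
\]
extended by zero outside $\NN$. It is smooth away from $0$. Embed $M$ as a real algebraic submanifold of a euclidean space. By \eqref{Loj}, each derivative of $\pi\inv\circ r$ on $\NN$ is bounded by a power of $1/|z|$, and the same is true of the cutoff factor. Also $|r(z)|\le2|z|$, so by \eqref{Loj} the distance from $\pi\inv(r(z))$ to $E$ is bounded by a positive power of $|z|$. As $\gamma$ is flat on $E$, all derivatives of $\tilde\gamma$ tend to zero faster than any power of $|z|$. So $\tilde\gamma$ is smooth at $0$ as well. Finally $\pi^*\tilde\gamma=\gamma$ holds off $E$, and hence on $E$ by continuity.
\end{proof}

\begin{proof}[Proof of \eqref{surfaces}]
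Fix a singular point $x$. Lemma \ref{Taylor} gives a morphism of complexes
\begin{equation}\label{Taylor_map}
\Omega^\bullet_{X,x}\otimes\CC\to\hat A_E^\sharp,\qquad\beta\mapsto\hat\beta .
\end{equation}
Since $\pi^*$ is injective by (\ref{density}b), Lemma \ref{flat} identifies the kernel with the complex of forms flat on $E$, and shows that it is exact.

We claim that \eqref{Taylor_map} is onto. By the theorem on formal functions \cite[III.11.1]{Hartshorne} and GAGA, $\hat A_E$ is generated over $\CC[[z_1,\dots,z_N]]$ by finitely many regular algebraic forms $\alpha_i$ on $M$. By normality, we may take the constant $1$ as the only generator of degree $0$. The others pull back to zero on the components of $E$, since $\PP^1$ has no holomorphic forms of positive degree. So by Theorem \ref{global}, each $\alpha_i$ comes from a form $\alpha_{i,X}$ on $X$. Now any element of $\hat A_E^\sharp$ can be written $\sum\hat h_{ij}\,\alpha_i\otimes\bar\alpha_j$ with $\hat h_{ij}\in\CC[[z,\bar z]]$. By Borel's lemma, $\hat h_{ij}$ is the Taylor series of a smooth function $h_{ij}$ on $\CC^N$. Then $\sum h_{ij}\,\alpha_{i,X}\wedge\bar\alpha_{j,X}$ is a preimage.

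So \eqref{Taylor_map} is a quasi-isomorphism, and the K\"unneth formula gives
\[
\HH_x^\bullet\otimes\CC\cong H^\bullet(\hat A_E)\otimes\overline{H^\bullet(\hat A_E)} .
\]
By \eqref{formal}, the dimensions in degrees $0$ to $4$ are $1$, $0$, $2\nu(x)$, $0$, $\nu(x)^2$. Proposition \ref{split} now yields the formula. A rational singularity has geometric genus zero, so the last assertion also follows from \eqref{formal}.
\end{proof}

\section{Application: A singularity with homology sphere link}

\begin{coro}\label{example}
At the origin of the complex surface $z^3=x^4+y^5+x^2y^3$, the Poincar\'e lemma fails in degrees $2$ and $4$. Hence there is an irreducible normal projective surface $X$ with a single singular point, whose link is an integral homology sphere, such that $\dim H^4_\dR(X)\ge2$.
\end{coro}

\begin{proof}
The origin is an isolated singularity of a hypersurface in $\CC^3$, so it is normal. Its link is the triple cyclic cover of $S^3$ branched over the link of \eqref{phi}, which is the $(4,5)$ torus knot. This cover is the Brieskorn homology sphere of type $(3,4,5)$ \cite{Milnor}. To obtain $X$, take the projective closure and resolve all singularities other than the origin. By \eqref{surfaces} and its proof, it remains to show that $\nu(0)>0$.

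The form $\omega=dx\wedge dy/z$ is holomorphic on the regular locus. Its squared $L^2$ norm is a constant multiple of $\int|\phi|^{-2/3}$, taken near $0$ in $\CC^2$. We have
\[
\phi(t^5x,t^4y)=t^{20}(x^4+y^5+t^2x^2y^3).
\]
On a fixed compact shell around $0$, the last factor has differential bounded away from zero for small $t$, so the integral of its modulus to the power $-2/3$ stays bounded. The image of the shell under $(x,y)\mapsto(t^5x,t^4y)$ therefore contributes $O(t^{18-40/3})$. Summing over $t=2^{-k}$, we find that $\omega$ is square integrable near the origin. So it extends holomorphically across $E$, and $\omega\in A^2$.

Suppose that $\omega=d\beta$, with $\beta$ holomorphic on a punctured neighborhood of the origin. By averaging, we may assume that $\beta$ transforms like $\omega$ when $z$ is multiplied by a cube root of unity. Then $\gamma=z\beta$ is invariant. Near a smooth point of $\{\phi=0\}$, take coordinates $(\phi,v)$ on $\CC^2$ and $(z,v)$ on the surface. There
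\[
\beta=z\,a(z^3,v)\,dz+z^2b(z^3,v)\,dv,\qquad
\gamma=\tfrac13a\,d\phi+\phi\,b\,dv,
\]
with $a,b$ holomorphic. So $\gamma$ and $d\phi\wedge\gamma/\phi$ are holomorphic on a punctured neighborhood of $0\in\CC^2$, and by Hartogs' theorem also at $0$. Thus $\gamma$ is the interior product of $dx\wedge dy$ with a holomorphic vector field $\xi$ such that $\xi\phi=\lambda\phi$, with $\lambda$ holomorphic. Now
\[
\omega=d(\gamma/z)=(\Div\xi-\tfrac13\lambda)\,\omega ,
\]
whereas (\ref{rigid}a) says that $\Div\xi$ and $\lambda$ both vanish at $0$. This contradiction shows that $\omega\notin dA^1$.
\end{proof}

\begin{thebibliography}{BWZ24}

\bibitem[BCR98]{BCR} J.~Bochnak, M.~Coste, and M.-F.~Roy, \emph{Real algebraic geometry}, Springer, 1998.

\bibitem[BH69]{BH} T.~Bloom and M.~Herrera, \emph{De Rham cohomology of an analytic space}, Invent. Math. \textbf{7} (1969), 275--296.

\bibitem[BM88]{BM} E.~Bierstone and P.~D.~Milman, \emph{Semianalytic and subanalytic sets}, Publ. Math. IH\'ES \textbf{67} (1988), 5--42.

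\bibitem[BP08]{BP} J.-P.~Brasselet and M.~J.~Pflaum, \emph{On the homology of algebras of Whitney functions over subanalytic sets}, Ann. of Math. \textbf{167} (2008), 1--52.

\bibitem[BWZ24]{BWZ} G.~Barbieri, J.~Watts, and F.~Ziegler, \emph{Remarks on diffeological Frobenius reciprocity}, arXiv preprint, March 2024; version of June 2, 2025.

\bibitem[Che77]{Chen} K.-T.~Chen, \emph{Iterated path integrals}, Bull. Amer. Math. Soc. \textbf{83} (1977), 831--879.

\bibitem[Del74]{Deligne} P.~Deligne, \emph{Th\'eorie de Hodge, III}, Publ. Math. IH\'ES \textbf{44} (1974), 5--77.

\bibitem[DKP85]{DKP} J.~Duncan, S.~G.~Krantz, and H.~R.~Parks, \emph{Nonlinear conditions for differentiability of functions}, J. Analyse Math. \textbf{45} (1985), 46--68.

\bibitem[GM88]{GM} M.~Goresky and R.~MacPherson, \emph{Stratified Morse theory}, Springer, 1988.

\bibitem[Gra62]{Grauert} H.~Grauert, \emph{\"Uber Modifikationen und exzeptionelle analytische Mengen}, Math. Ann. \textbf{146} (1962), 331--368.

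\bibitem[Har77]{Hartshorne} R.~Hartshorne, \emph{Algebraic geometry}, Springer, 1977.

\bibitem[Hir64]{Hironaka} H.~Hironaka, \emph{Resolution of singularities of an algebraic variety over a field of characteristic zero, I, II}, Ann. of Math. \textbf{79} (1964), 109--326.

\bibitem[HJ14]{HJ} A.~Huber and C.~J\"order, \emph{Differential forms in the h-topology}, Algebr. Geom. \textbf{1} (2014), 449--478.

\bibitem[II19]{II} N.~Iwase and N.~Izumida, \emph{Mayer--Vietoris sequence for differentiable/diffeological spaces}, Algebraic topology and related topics, Birkh\"auser, 2019, pp.~123--151.

\bibitem[IZ13]{IZ13} P.~Iglesias-Zemmour, \emph{Diffeology}, Amer. Math. Soc., 2013.

\bibitem[IZ24]{IZ24} P.~Iglesias-Zemmour, \emph{\v Cech--de Rham bicomplex in diffeology}, Israel J. Math. \textbf{259} (2024), 239--276.

\bibitem[Jor82]{Joris} H.~Joris, \emph{Une $C^\infty$-application non-immersive qui poss\`ede la propri\'et\'e universelle des immersions}, Arch. Math. \textbf{39} (1982), 269--277.

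\bibitem[J\"or14]{Jorder} C.~J\"order, \emph{On the Poincar\'e lemma for reflexive differential forms}, arXiv preprint, 2014.

\bibitem[Kur20]{Kur20} K.~Kuribayashi, \emph{Simplicial cochain algebras for diffeological spaces}, Indag. Math. \textbf{31} (2020), 934--967.

\bibitem[Kur21]{Kur21} K.~Kuribayashi, \emph{Local systems in diffeology}, arXiv:2108.13084.

\bibitem[KW16]{KW} Y.~Karshon and J.~Watts, \emph{Basic forms and orbit spaces: a diffeological approach}, SIGMA \textbf{12} (2016), Paper 026.

\bibitem[Mil75]{Milnor} J.~Milnor, \emph{On the $3$-dimensional Brieskorn manifolds $M(p,q,r)$}, Knots, groups, and $3$-manifolds, Princeton Univ. Press, 1975, pp.~175--225.

\bibitem[Mum61]{Mumford} D.~Mumford, \emph{The topology of normal singularities of an algebraic surface and a criterion for simplicity}, Publ. Math. IH\'ES \textbf{9} (1961), 5--22.

\bibitem[Rei67]{Reiffen} H.-J.~Reiffen, \emph{Das Lemma von Poincar\'e f\"ur holomorphe Differentialformen auf komplexen R\"aumen}, Math. Z. \textbf{101} (1967), 269--284.

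\bibitem[Sou85]{Souriau} J.-M.~Souriau, \emph{Un algorithme g\'en\'erateur de structures quantiques}, Ast\'erisque, hors s\'erie (1985), 341--399.

\bibitem[SV10]{SV} L.~Shartser and G.~Valette, \emph{De Rham theorem for $L^\infty$ forms and homology on singular spaces}, arXiv:1002.4143.

\bibitem[Thi20]{Thilliez} V.~Thilliez, \emph{Functions with ultradifferentiable powers}, Results Math. \textbf{75} (2020), Paper 79.

\bibitem[Wah85]{Wahl} J.~M.~Wahl, \emph{A characterization of quasi-homogeneous Gorenstein surface singularities}, Compositio Math. \textbf{55} (1985), 269--288.

\bibitem[Wat12]{Watts} J.~Watts, \emph{Diffeologies, differential spaces, and symplectic geometry}, Ph.D. thesis, University of Toronto, 2012.

\end{thebibliography}

\end{document}
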